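\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Nonlinear stability of periodic traveling waves of reaction diffusion systems with rough kinetics:\\ the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

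\begin{abstract}
By reducing the dynamics near a periodic traveling wave to a scalar recursion for its phase, we determine how smooth the reaction term $f$ must be for diffusive spectral stability to imply nonlinear stability with Gaussian decay. The decay proved by Johnson and Zumbrun for $f\in C^2$ holds for $f\in C^r$ whenever $r>3/2$, and also for continuous piecewise smooth $f$ with transversal switching. It fails for $r=3/2$, where arbitrarily small, smooth, compactly supported perturbations can grow without bound in $L^2$. At and below the threshold, we show that the wave is still stable in $L^\infty$ for every $r>1$, and asymptotically stable up to phase modulation even for $r=1$, and we identify the optimal decay exponents.
\end{abstract}

\section{Introduction}

This paper concerns the nonlinear stability of periodic traveling waves of reaction diffusion systems whose reaction term has little smoothness. In its own frame, and with its period scaled to one, such a wave is a stationary solution $\bar u(x)=\bar u(x+1)$ of
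\begin{equation}\label{rd}
u_t=Du_{xx}+cu_x+f(u),\qquad x\in\R,\quad u\in\R^d,
\end{equation}
where $D$ is symmetric and positive definite. The linearization about $\bar u$ has no spectral gap, so nonlinear terms must be weighed against algebraic decay.

Schneider \cite{S1,S2} did this by renormalization. Johnson and Zumbrun \cite{JZ} treated arbitrary wave speeds, for $D=I$ and $f\in C^2$. They showed that small localized perturbations of a diffusively spectrally stable wave decay in $L^p$, $p\ge2$, at the Gaussian rate $t^{-\frac12(1-1/p)}$, and faster by $t^{-1/2}$ after a modulation of the phase. Later work has given pointwise bounds \cite{J} and has enlarged the class of data, to phase offsets \cite{SSSU,JNRZ,IS}, bounded perturbations \cite{dR}, and large bounded phase modulations \cite{AR}. These results, like all others known to us, ask for at least two derivatives of $f$.

With a spectral gap, on the other hand, $f\in C^1$ is enough, and the piecewise linear kinetics often used in modeling are not even $C^1$. This raises two questions: for which $f$ does Gaussian decay persist, and does spectral stability imply any nonlinear stability when $f$ is only $C^1$?

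We answer both; see Theorem \ref{main} in Section \ref{s:stab} and Theorem \ref{sharp} in Section \ref{s:sharp}. For $f\in C^r$, Gaussian decay is guaranteed exactly when $r>3/2$. For $1\le r\le3/2$ the wave remains asymptotically stable up to modulation, but the extra factor $t^{-1/2}$ is lost. More precisely, for localized data and $p\ge2$, the optimal $L^p$ decay exponent of the modulated perturbation is
\[
\tfrac12(1-1/p)+\tfrac12\quad\text{if } r>3/2,\qquad\qquad
\tfrac12(1-1/p)\quad\text{if } 1\le r\le 3/2 .
\]
The first value is that of the linearized equation; the second is understood as a supremum. For every $r>1$ we also recover the basic $L^\infty$ estimates that de Rijk \cite{dR} obtained for smooth $f$. Our hypotheses involve only an average of the modulus of continuity of $df$ along the wave, so they cover piecewise smooth kinetics too.

The threshold comes from the phase equation $\psi_t=b\psi_{xx}+\Omega(\psi_x)$ of \cite{DSSS}, in which the dispersion relation $\Omega$ need be no smoother than $f$. For the scalar equation $\psi_t=\psi_{xx}+|\psi_x|^q$, the exponent $q=3/2$ is known to be critical \cite{LS,BKL,Gi}. The scalar theory rests on the maximum principle, which \eqref{rd} lacks, and the Cole--Hopf transform used in \cite{dR} requires $\Omega''$. Our main new tools are a discrete-time phase reduction that uses only one derivative of $f$ (Lemma \ref{step}) and an approximate maximum principle for it (Proposition \ref{touch}). We combine them with classical ideas: $L^p$ energy estimates and Fourier splitting for scalar conservation laws \cite{Sc,EZ}, the shifted power functions of \cite{DE}, and the two-point gradient estimate of Kruzhkov and of Ishii and Lions \cite{IL}.

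\medskip
{\bf Note:} For $f$ merely $C^1$ we show that the phase grows at most like $t^\delta$, for any $\delta>0$ and correspondingly small data. We do not decide whether it stays bounded, nor whether the loss $t^\delta$ in Theorem \ref{main}(i) can be removed.

\section{Regularity and Spectral Stability Assumptions}

Let $f$ be locally Lipschitz, and let $\bar u$ be a nonconstant $1$-periodic stationary solution of \eqref{rd}. If $f$ is differentiable at $\bar u(x)$, let $m(x,s)$ be the Lipschitz constant of
\[
v\mapsto f(\bar u(x)+v)-df(\bar u(x))v\qquad\text{on } |v|\le s .
\]
We always assume the first of the following conditions, and sometimes the second, with $0<\alpha\le1$.
\begin{enumerate}
\item[(H$_0$)] For a.e.\ $x$, $f$ is differentiable at $\bar u(x)$ and $m(x,s)\to0$ as $s\to0$.
\item[(H$_\alpha$)] In addition, $\int_0^1m(x,s)\,dx=O(s^\alpha)$.
\end{enumerate}

\begin{remark}
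If $f\in C^1$ then (H$_0$) holds, and if $f\in C^{1,\alpha}$ then (H$_\alpha$) holds. Suppose instead that $f$ is continuous and piecewise $C^{1,1}$, and that $\bar u$ meets the switching hypersurfaces transversally, finitely often per period. Then $m(x,s)=O(s)$ unless $x$ is within $O(s)$ of a crossing, so (H$_1$) holds.
\end{remark}

All solutions below stay near $\bar u(\R)$, so we may take $f$ globally Lipschitz; solutions are mild solutions in $L^\infty$. By dominated convergence, $s+\int_0^1m(x,s)\,dx$ has a concave nondecreasing majorant $m(s)$ with $m(0+)=0$. Thus $m(Ks)\le Km(s)$ for $K\ge1$. Under (H$_\alpha$) we take $m(s)=C(s^\alpha+s)$.

Let $\cL=D\partial_x^2+c\partial_x+df(\bar u)$, and let $\cL_\xi=e^{-i\xi x}\cL e^{i\xi x}$ be the Bloch operators on $L^2_{\rm per}(0,1)$. The function $q_0:=\bar u'\in W^{2,\infty}$ satisfies $\cL q_0=0$. We assume diffusive spectral stability:
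\begin{enumerate}
\item[(D1)] The only eigenvalue of $\cL_0$ on the imaginary axis is $0$, and it is algebraically simple.
\item[(D2)] $\Re\,\sigma(\cL_\xi)\le-\theta\xi^2$ for $|\xi|\le\pi$, with $\theta>0$.
\end{enumerate}
These are the conditions of \cite{JZ}; the absence of other imaginary eigenvalues is tacit there and explicit in \cite{dR}.

Let $\tilde q\in W^{2,\infty}_{\rm per}$ span $\ker\cL_0^*$, with $\langle\tilde q,q_0\rangle=1$, and put $\cB=2D\partial_x+c$. By the Fredholm alternative there are unique $a,b\in\R$ and $q_1,q_2\in W^{2,\infty}_{\rm per}$, orthogonal to $\tilde q$, such that
\[
\cL q_1=aq_0-\cB q_0,\qquad \cL q_2=bq_0+aq_1-\cB q_1-Dq_0 .
\]
Set $Q\chi=q_0\chi+q_1\chi'+q_2\chi''$. Since $\cL(q\chi)=(\cL q)\chi+(\cB q)\chi'+Dq\chi''$ for scalar $\chi$,
\begin{equation}\label{intertwine}
|\cL Q\chi-Q(a\chi'+b\chi'')|\le C(|\chi'''|+|\chi''''|).
\end{equation}
Take $\chi=e^{i\xi x}$ and pair with the left eigenfunction of $\cL_\xi$. This shows that the analytic eigenvalue of $\cL_\xi$ through $0$ is $\lambda(\xi)=ia\xi-b\xi^2+O(|\xi|^3)$. By (D2), $b>0$.

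The existence of nearby waves need not be assumed.

\begin{lemma}\label{family}
For small $\kappa$ there are $1$-periodic profiles $U(\cdot;\kappa)$ and numbers $\Omega(\kappa)=a\kappa+h(\kappa)$, with $U(\cdot;0)=\bar u$ and $h(0)=0$, such that $U(x+\kappa x+\Omega(\kappa)t;\kappa)$ solves \eqref{rd}. For $|\kappa|,|\kappa'|\le s$,
\begin{equation}\label{famest}
\|U(\cdot;\kappa)-U(\cdot;\kappa')-(\kappa-\kappa')q_1\|_{C^1}+|h(\kappa)-h(\kappa')|\le Cm(s)|\kappa-\kappa'| .
\end{equation}
\end{lemma}

\begin{proof}
Write $U=\bar u+V$ with $\langle\tilde q,V\rangle=0$. The profile equation
\[
(1+\kappa)^2DU''+(c(1+\kappa)-\Omega)U'+f(U)=0
\]
becomes $\cL_0V-\Omega q_0+\kappa\cB q_0=N(V,\Omega,\kappa)$. Here $N(0)=0$, and $N$ has Lipschitz constant $O(m(s))$ from the $s$-ball of $W^{2,1}_{\rm per}\times\R^2$ to $L^1_{\rm per}$. By (D1), $(V,\Omega)\mapsto\cL_0V-\Omega q_0$ is an isomorphism onto $L^1_{\rm per}$. The contraction principle gives a unique small solution, which differs from $\kappa(q_1,a)$ by a function with Lipschitz constant $O(m(s))$ on $|\kappa|\le s$.
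\end{proof}

\section{Linear Estimates}

Iterating Duhamel's formula shows that, for any bounded matrix $A(x,t)$, the fundamental solution of $\partial_t-D\partial_x^2-c\partial_x-A$ over a time $t$ is bounded by
\begin{equation}\label{gauss}
Ce^{Ct}t^{-1/2}e^{-|x-y|^2/(Ct)} .
\end{equation}
This applies to $S(t)=e^{t\cL}$, and also to the equation for the difference of two solutions of \eqref{rd}. Let $\Gamma(x,t;y)$ be the kernel of $S(t)$, and let $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The next result is a weak form of the bounds of Jung \cite{J}. We include a proof because our coefficients are only bounded.

\begin{proposition}\label{green}
With $z=x-y+at$,
\begin{align*}
|\Gamma(x,t;y)|&\le Ct^{-1/2}e^{-4|z|/\sqrt{bt}},&&t>0,\\
|\Gamma(x,t;y)-q_0(x)g_{bt}(z)\tilde q(y)^T|&\le Ct^{-1}e^{-4|z|/\sqrt{bt}},&&t\ge1 .
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{gauss} it suffices to prove the second bound for large $t$. For complex $\xi$, the kernel of $e^{t\cL_\xi}$ is $\Gamma_\xi=\sum_{j\in\Z}e^{-i\xi(x-y-j)}\Gamma(x,t;y+j)$. Hence, for all real $\eta$,
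\[
\Gamma(x,t;y)=\frac1{2\pi}\int_{-\pi+i\eta}^{\pi+i\eta}e^{i\xi(x-y)}\Gamma_\xi(x,t;y)\,d\xi .
\]
The $\cL_\xi$ form an analytic, locally uniformly sectorial family with compact resolvent. By (D1)--(D2) and perturbation theory \cite{K}, there are small $\xi_0,\eta_0,\theta_0>0$ such that, for $|\Re\xi|\le\pi$ and $|\Im\xi|\le\eta_0$,
\[
e^{t\cL_\xi}=\mathbf 1_{|\Re\xi|\le\xi_0}e^{\lambda(\xi)t}\Pi(\xi)+O(e^{-\theta_0t})\quad\text{on }L^2_{\rm per},
\]
where $\Pi(\xi)$ is the eigenprojection. Composing on both sides with $e^{\cL_\xi}$, whose kernel is bounded, gives the same expansion for the kernels in $L^\infty$ when $t\ge2$. The kernel of $\Pi(\xi)$ is $q_0(x)\tilde q(y)^T+O(|\xi|)$.

Now take $\eta=4\sgn(z)/\sqrt{bt}$, and subtract $q_0\tilde q^T$ times
$g_{bt}(z)=\frac1{2\pi}\int_{\R+i\eta}e^{i\xi z-b\xi^2t}d\xi$. The difference is at most
\[
Ce^{-\eta z}\Big(e^{-\theta_1t}+\int_{\R+i\eta}(|\xi|+|\xi|^3t)e^{-b(\Re\xi)^2t/2}\,|d\xi|\Big)\le Ct^{-1}e^{-\eta z}
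\]
for some $\theta_1>0$.
\end{proof}

Let $P_t=e^{t(a\partial_x+b\partial_x^2)}$. We measure the size of a function near $x$ by
\[
[v]_\ell(x)=\sup_ye^{-|x-y|/\ell}|v(y)|,\qquad\text{so that}\quad [[v]_\ell]_\ell=[v]_\ell .
\]

\begin{corollary}\label{linstep}
Let $T\ge1$, $\ell=\sqrt{bT}$, $\chi'\in W^{2,\infty}$ and $w\in L^\infty$. Then, with $C$ independent of $T$,
\[
\big|S(T)(Q\chi+w)-QP_T(\chi+\tilde q\cdot w)\big|(x-aT)\le CT^{-1/2}\big([w]_\ell+\ell^3[\chi''']_\ell\big)(x).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{green}, the kernel acting on $w(y)$ is $O(T^{-1}e^{-4|x-y|/\ell})$, which gives the first term. Next,
\[
S(T)Q\chi-QP_T\chi=\int_0^TS(T-s)\big(\cL Q-Q(a\partial_x+b\partial_x^2)\big)P_s\chi\,ds .
\]
By \eqref{intertwine}, the function on which $S(T-s)$ acts is bounded at $y$ by
$C(1+s^{-1/2})e^{|y+as-x|/\ell}[\chi''']_\ell(x)$. The first bound of Proposition \ref{green} shows that the integral at $x-aT$ is at most $CT[\chi''']_\ell(x)$.
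\end{proof}

\section{Nonlinear Stability}\label{s:stab}

We can now state the main theorem. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$.

\begin{theorem}\label{main}
Assume {\rm(H$_0$)} and {\rm(D1)--(D2)}. Let $u$ solve \eqref{rd} with $u(0)=\bar u+v_0$, and put $E=\|v_0\|_\infty$ and $M=\|v_0\|_1+\|v_0\|_\infty$. In each case below $u$ is global, and there is a smooth phase $\psi$, vanishing at $t=0$, such that the stated bounds hold for $t\ge0$. Here $v=u-\bar u(\cdot+\psi)$, and $C$ and the smallness thresholds do not depend on $v_0$.

{\rm(i)} Let $\delta>0$. If $M$ is sufficiently small, then for $2\le p\le\infty$
\[
\|(v,\psi_x,\psi_t)(t)\|_p\le CM(1+t)^{-\frac12(1-1/p)+\delta},\qquad
\|\psi(t)\|_\infty\le CM(1+t)^\delta .
\]

{\rm(ii)} Assume {\rm(H$_\alpha$)} for some $\alpha>0$. If $E$ is sufficiently small ($M=\infty$ is allowed), then
\[
\|(v,\psi_x,\psi_t)(t)\|_\infty\le CE(1+t)^{-1/2},\qquad \|(u-\bar u,\psi)(t)\|_\infty\le CE .
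\]

{\rm(iii)} Assume {\rm(H$_\alpha$)} for some $\alpha>0$, and that $h(\kappa)=O(|\kappa|^{1+\beta})$ for some $\beta\in(\frac12,1]$; the latter holds with $\beta=\alpha$ if $\alpha>\frac12$. If $M<\infty$ and $E^{2\beta-1}M^{1-\beta}$ is sufficiently small, then for $1\le p\le\infty$
\begin{align*}
\|(v,\psi_x,\psi_t)(t)\|_p&\le CM(1+t)^{-\frac12(1-1/p)-\frac12},\\
\|(u-\bar u,\psi)(t)\|_p&\le CM(1+t)^{-\frac12(1-1/p)} .
\end{align*}
\end{theorem}

\begin{remark}
Part (iii) contains the $L^p$ estimates of \cite[Theorem 4.1]{JZ}; we do not discuss higher Sobolev norms, which require a smoother $f$. When $\beta=1$, as for $C^2$ or piecewise linear kinetics, only $\|v_0\|_\infty$ has to be small. If $c=0$ and $\bar u$ is even, then reflection and the uniqueness in Lemma \ref{family} give $\Omega\equiv0$, so Gaussian decay holds for every $\alpha>0$.
\end{remark}

\subsection{Nonlinear Perturbation over One Time Step}

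Fix a large time $T$ and put $\ell=\sqrt{bT}$. Constants that may depend on $T$ are written $C_T$. Define
\[
\cU[\psi](x)=U(x+\psi(x);\psi'(x))+q_2(x+\psi(x))\psi''(x).
\]
Given a decomposition $u(0)=\cU[\psi]+w$ with $\psi'\in W^{2,\infty}$, we decompose $u(T)=\cU[\psi^+]+w^+$ by choosing
\begin{equation}\label{update}
\psi^+=P_T\big(\psi+Th(\psi')+r\big),\qquad r(x)=\tilde q(x+\psi(x))\cdot w(x).
\end{equation}

\begin{lemma}\label{step}
If $\eps=\|(\psi',\psi'',w)\|_\infty$ is small enough, depending on $T$, then for all $x_0$
\[
|w^+(x_0-aT)|\le CT^{-1/2}\big([w]_\ell+\ell^3[\psi''']_\ell\big)(x_0)+C_Tm(\eps)\big([w]_\ell+[\psi'']_\ell\big)(x_0).
\]
\end{lemma}

\begin{proof}
The construction commutes with replacing $(u,\psi,w)$ by $(u(\cdot-s),\psi(\cdot-s)-s,w(\cdot-s))$. We may therefore assume $\psi(x_0)=0$. We compare $u$ with the exact wave that is tangent to it at $x_0$. Let
\[
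\kappa=\psi'(x_0),\qquad \phi(y,t)=\kappa(y-x_0)+\Omega(\kappa)t,\qquad u_*(t)=\cU[\phi(\cdot,t)] .
\]
Then $u_*$ solves \eqref{rd}. Put $\chi=\psi-\phi(\cdot,0)$, $\chi^+=\psi^+-\phi(\cdot,T)$ and
\[
B=([w]_\ell+[\psi'']_\ell)(x_0),\qquad s(y)=C_T\eps(1+|y-x_0|).
\]
The functions $\psi,\psi^+,\phi$ and their first spatial derivatives are bounded by $s(y)$. Since $\chi(x_0)=\chi'(x_0)=0$ and
\begin{equation}\label{chiplus}
\chi^+=P_T\big(\chi+T(h(\psi')-h(\kappa))+r\big),
\end{equation}
the functions $\chi,\chi^+$ and their first two derivatives are bounded by $C_TBe^{|y-x_0|/\ell}$.

Write $\simeq$ for equality up to an error bounded by $C_Tm(\eps)Be^{2|y-x_0|/\ell}$. We have $m(s(y))\le C_T(1+|y-x_0|)m(\eps)$, and $q_0,q_1,q_2,\tilde q$ are Lipschitz. So \eqref{famest} and \eqref{chiplus} give
\[
u(0)-u_*(0)\simeq Q\chi+w,\qquad
\cU[\psi^+]-u_*(T)\simeq Q\chi^+\simeq QP_T(\chi+\tilde q\cdot w).
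\]

Let $z=u-u_*$. By \eqref{gauss}, for $0\le t\le T$ we have $|u-\bar u|+|u_*-\bar u|\le s(y)$ and $|z|\le C_TBe^{|y-x_0|/\ell}$, after enlarging $C_T$. Hence $|z_t-\cL z|\le m(y,s(y))|z|$. The integral of $m(y,s(y))$ over a unit interval at distance $j$ from $x_0$ is at most $C_T(1+j)m(\eps)$. Duhamel's formula and \eqref{gauss}, in which $t^{-1/2}$ is integrable, now give $z(T)\simeq S(T)z(0)$. Therefore
\[
w^+\simeq S(T)(Q\chi+w)-QP_T(\chi+\tilde q\cdot w),
\]
and Corollary \ref{linstep} completes the proof.
\end{proof}

\subsection{The Phase Recursion}

We apply \eqref{update} at the times $nT$, $n\ge1$, and write the resulting $\psi_n,w_n,r_n$ as functions of $X=(x+anT)/\ell$. From now on primes denote $X$-derivatives and $[\cdot]=[\cdot]_1$. Put
\begin{gather*}
G=e^{\partial_X^2},\qquad H(k)=Th(k/\ell),\qquad \rho_n=\|\tilde q\|_\infty[w_n],\\
\eps_n=\|\psi_n'\|_{W^{2,\infty}}+\|\rho_n\|_\infty .
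\end{gather*}
By Lemma \ref{step} there are $\sigma=CT^{-1/2}$, $\mu(s)=C_Tm(s)$ and $\eps_*=\eps_*(T)\in(0,1]$, with $\mu(\eps_*)\le\sigma$, such that as long as $\eps_n\le\eps_*$,
\begin{align}
\psi_{n+1}&=G(\psi_n+F_n),\qquad F_n=H(\psi_n')+r_n,\qquad [r_n]\le\rho_n,\label{rec1}\\
\rho_{n+1}&\le\sigma\big(\rho_n+[\psi_n''']\big)+\mu(\eps_n)[\psi_n''].\label{rec2}
\end{align}
Moreover $H(0)=0$, and $H$ has Lipschitz constant at most $\mu(s)$ on $[-s,s]$ for $s\le\eps_*$. We can make $\sigma$ as small as we wish by fixing $T$ large. Directly from \eqref{rec1}--\eqref{rec2},
\begin{equation}\label{crude}
\eps_{n+1}+\|\psi_{n+1}-\psi_n\|_\infty\le C\eps_n .
\end{equation}
We shall use the elementary bounds $[v]\le|v|+[v']$, $\|v\|_\infty\le C\|[v]\|_p$ and
\begin{equation}\label{heat}
\|[\partial_X^mG^nv]\|_p\le Cn^{-\frac m2-\frac12(\frac1q-\frac1p)}\|v\|_q,\qquad n\ge1,\quad q\le p .
\end{equation}
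The last holds because $[g_n^{(m)}](X)\le Cn^{-(m+1)/2}e^{-|X|/\sqrt n}$.

To return to continuous time, let $\psi(x,t)$ interpolate between $\psi_n$ and $\psi_{n+1}$ on $[nT,(n+1)T]$, at fixed $x$, by a smooth cutoff in $t$. Compare $u$ with the stationary solution $\bar u(\cdot+\psi(x,nT))$ by \eqref{gauss}. On this interval we obtain
\begin{equation}\label{transfer}
|(v,\psi_x,\psi_t)(x,t)|+|\psi(x,t)-\psi_n(X)|\le C_T\big(|\psi_n'|+[\psi_n'']+\rho_n\big)(X).
\end{equation}
For Theorem \ref{main} we take $\psi=0$ on $[0,T]$, so that $\psi_1=0$ and $w_1=u(T)-\bar u$. Then \eqref{gauss} gives all the asserted bounds for $t\le T$, and $\|\rho_1\|_p\le C_T\|v_0\|_p$ for $1\le p\le\infty$. It remains to study \eqref{rec1}--\eqref{rec2}.

\begin{lemma}\label{window}
Let $\sigma$ be small, and let $\eps_j\le\eps\le\eps_*$ for $n\le j<n+J$. Put $A_i=\eps_n/(1+i)+\mu(\eps)\eps$. Then $\|\rho_{n+i}\|_\infty\le2A_i$ for $0\le i\le J$, and $\|F_{n+i}\|_\infty\le3A_i$ for $0\le i<J$.
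\end{lemma}

\begin{proof}
The first bound implies the second, and it holds for $i=0$. If it holds up to $i$, then Duhamel's formula gives
\[
\|\psi_{n+i}'''\|_\infty\le \frac{C\eps_n}{1+i}+C\sum_{l<i}(i-l)^{-3/2}A_l\le CA_i .
\]
By \eqref{rec2}, $\|\rho_{n+i+1}\|_\infty\le C\sigma A_i+\mu(\eps)\eps\le2A_{i+1}$.
\end{proof}

\subsection{Energy Estimates}

Under (H$_0$) alone, $H(\psi')$ is too large to be treated as a source term. However, it enters the equation for $k=\psi'$ as a flux, and nearly cancels in $L^p$ energy estimates. For $1<p<\infty$ put
\begin{gather*}
k_n=\psi_n',\qquad s_n=\rho_n+\sqrt\sigma\,([k_n']+[k_n'']),\qquad V(k)=|k|^{p/2}\sgn k,\\
\cD_n=\int\min(1,\xi^2)\,|\widehat{V(k_n)}(\xi)|^2d\xi .
\end{gather*}

\begin{lemma}\label{energy}
Let $\sigma$ be small depending on $p$, and let $k_1,s_1\in L^p$. There are $I_n\ge0$ such that $Y_n=\|k_n\|_p^p+I_n$ is comparable to $\|k_n\|_p^p+\|s_n\|_p^p$ and, as long as $\eps_n\le\eps_*$,
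\[
Y_{n+1}\le Y_n-c_0(\cD_n+I_n),\qquad c_0=c_0(p)>0 .
\]
\end{lemma}

\begin{proof}
Constants here depend only on $p$. Let $\Phi(k,s)=(|k|+s)^{p-2}s^2$ for $s\ge0$, and $\cJ(k)=|k|^{p-1}\sgn k$. By homogeneity and Taylor's formula, each of
\[
|l|^p-|k|^p-p\cJ(k)(l-k),\qquad |\cJ(l)-\cJ(k)||l-k|,\qquad |V(l)-V(k)|^2
\]
is comparable to $\Phi(k,|l-k|)$. The quotient $\Phi(k,s)/s$ increases with $s$, and $\Phi(k,2s)\le C\Phi(k,s)$. Hence $\Phi(k,\cdot)$ is comparable to the convex function $\int_0^s\Phi(k,t)\,dt/t$. Distinguishing $t\le\eta|l-k|$ from $t>\eta|l-k|$, we also get
\begin{equation}\label{young}
|\cJ(l)-\cJ(k)|\,t\le C\eta\,\Phi(k,|l-k|)+C_\eta\Phi(k,t),\qquad t\ge0,\quad 0<\eta<1 .
\end{equation}

Drop the index $n$, mark the index $n+1$ by $+$, and set
\[
\mathcal I(v)=\int\Phi(k,v)\,dX,\qquad \omega(X)=\int e^{-|z|}|k(X+z)-k(X)|\,dz .
\]
By Plancherel's theorem, $\iint e^{-|z|}|V(k(X+z))-V(k(X))|^2\le C\cD$. By Jensen's inequality, therefore, $\mathcal I(\omega)\le C\cD$.

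We have $k^+=Gk+e$ with $e=\partial_XGF$. The derivatives of $g=g_1$ have mean zero, so
\begin{equation}\label{local}
|e|\le C(\sigma\omega+\rho),\qquad |k^+-k|+[(k^+)']+[(k^+)'']\le C(\omega+\rho).
\end{equation}
By convexity,
\begin{equation}\label{convex}
\|k^+\|_p^p\le\|Gk\|_p^p+p\int\cJ(k)e+p\int|\cJ(k^+)-\cJ(k)||e| .
\end{equation}

The first term on the right supplies the dissipation:
\begin{align*}
\|k\|_p^p-\|Gk\|_p^p&\gtrsim\iint g(X-Y)|V(k(Y))-V(Gk(X))|^2\\
&\ge\|V(k)\|_2^2-\|GV(k)\|_2^2\gtrsim\cD .
\end{align*}
The middle inequality holds because the mean minimizes the mean square deviation. By \eqref{young} and \eqref{local}, the last term of \eqref{convex} is at most $(C\eta+C_\eta\sigma)\cD+C_\eta\mathcal I(\rho)$.

In the second term of \eqref{convex}, the contribution of $r$ is controlled by \eqref{young}:
\[
\iint g'(X-Y)\big(\cJ(k(X))-\cJ(k(Y))\big)r(Y)\le C\eta\cD+C_\eta\mathcal I(\rho).
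\]
For the contribution of $H$, let $\mathcal F(k)=\int_0^k\cJ H'$. Subtracting the vanishing integral $\iint g'(X-Y)(\mathcal F(k(Y))-\mathcal F(k(X)))$ gives
\[
\int\cJ(k)\,\partial_XGH(k)=\iint g'(X-Y)\int_{k(X)}^{k(Y)}\big(\cJ(k(X))-\cJ(l)\big)H'(l)\,dl\le C\sigma\cD .
\]
Taking $\eta$ and then $\sigma$ small, we obtain
\begin{equation}\label{en1}
\|k^+\|_p^p\le\|k\|_p^p-C_0^{-1}\cD+C_0\mathcal I(s).
\end{equation}

Finally, \eqref{rec2} and \eqref{local} give $s^+\le C\sqrt\sigma(s+\omega)$, and show that $|k^+|+s+\omega$ is comparable to $|k|+s+\omega$. Hence
\begin{equation}\label{en2}
\int\Phi(k^+,s^+)\le C\sqrt\sigma\,\mathcal I(s+\omega)\le C\sqrt\sigma\,(\mathcal I(s)+\cD).
\end{equation}
Put $I_n=2C_0\int\Phi(k_n,s_n)$. The lemma follows from \eqref{en1}, \eqref{en2} and the comparability of $|k|^p+\Phi(k,s)$ with $|k|^p+s^p$.
\end{proof}

\subsection{An Approximate Maximum Principle}

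The remainder $r_n$ is nonlocal and has no sign, so \eqref{rec1} need not preserve order. The next result shows that $r_n$ is nevertheless negligible at a point where the phase first touches a barrier. We need it also for the two-point function $\psi_j(X_1)-\psi_j(X_2)$. Let therefore $\nu\in\{1,2\}$ and $\varsigma_i=\pm1$, and for $X,p\in\R^\nu$ put
\[
Z_j(X)=\sum_{i\le\nu}\varsigma_i\psi_j(X_i),\qquad \mathbf H(p)=\sum_{i\le\nu}\varsigma_iH(\varsigma_ip_i).
\]

\begin{proposition}\label{touch}
Fix $N\ge1$, and let $\sigma$ be small depending on $N$. Let $L\ge2$ be an integer, let $0<\eps\le\eps_*$ satisfy $\mu:=\mu(\eps)\le\sigma/L$, and suppose that $\eps_j\le\eps$ for $n-L^2\le j<n$. Let
\[
\Pi_j(X)=\Pi_*+p\cdot(X-X_*)+\tfrac12A(X-X_*)\cdot(X-X_*)+\tau(j-n),
\]
with $A$ symmetric and $|p_i|,|A|,|\tau|\le\eps$. Suppose that $Z_j\le\Pi_j$ for $|X-X_*|\le L$ and $n-L^2\le j<n$, and that $Z_n(X_*)\ge\Pi_*$. Then
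\[
\tau\le\tr A+\mathbf H(p)+C_N\big(\mu|A|+\eps L^{-N}\big).
\]
\end{proposition}

\begin{proof}
Constants depend only on $N$. Translate $(X_*,n)$ to $(0,0)$, and let $G=e^\Delta$ and $g_t$ be the heat operator and kernel on $\R^\nu$. We may assume $\vartheta:=\tau-\tr A-\mathbf H(p)>0$. The function $W_j=\Pi_j-Z_j$ satisfies
\begin{equation}\label{W}
W_{j+1}=G(W_j+\vartheta+K_j),\qquad |K_j|\le C\mu\big(|\nabla W_j|+|A||X|\big)+\varrho_j,
\end{equation}
where $K_j=\mathbf H(p)-\mathbf H(\nabla Z_j)-\sum\varsigma_ir_j(X_i)$ and $\varrho_j=\sum\rho_j(X_i)$.

For $X\in\R^\nu$ and $-L^2\le j\le-1$, put $R=R(X,j)=|X|+|j|^{1/2}\ge1$. Since $W_0(0)\le0\le W_{-1}(0)$, \eqref{crude} gives
\begin{equation}\label{far}
R^{-2}|W_j|+R^{-1}|\nabla W_j|+|\nabla^2W_j|+|\nabla^3W_j|+|K_j|+\varrho_j\le C\eps .
\end{equation}
With suprema over the same range, we may thus define finite numbers
\[
\Theta=\eps L^{-N}+\sup R^{-N}(|K_j|+\varrho_j),\qquad \Xi=\sup R^{-N-2}|W_j| .
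\]

\emph{Step 1: use of the sign.} For $1\le i\le L^2$, Duhamel's formula gives
\[
0\ge W_0(0)=G^iW_{-i}(0)+i\vartheta+\sum_{l=1}^iG^lK_{-l}(0).
\]
Now $W_{-i}\ge0$ for $|X|\le L$, and $W_{-i}\ge-C\Theta R^{N+2}$ for $|X|>L$ by \eqref{far}. Hence
\begin{equation}\label{sign}
G^i|W_{-i}|(0)+i\vartheta\le C\Theta\, i^{1+N/2}.
\end{equation}
In particular $\vartheta\le C\Theta$, and it remains to bound $\Theta$.

\emph{Step 2: bounds on $W$.} Fix $(X,j)$ with $R=R(X,j)<L/2$, and an integer $i\in[2R^2,3R^2]$. Then $i\le L^2$, $R^2\le i+j\le3R^2$, and
\[
W_j=G^{i+j}W_{-i}+(i+j)\vartheta+\sum_{l=1}^{i+j}G^lK_{j-l}.
\]
For $0\le m\le3$ we have $|\nabla^mg_{i+j}(X-Y)|\le CR^{-m-\nu}e^{-|Y|/R}$. On $|Y|\le BR$ this is at most $C_BR^{-m}g_i(Y)$, and we use \eqref{sign}. On $|Y|>BR$ we use $|W_{-i}(Y)|\le\Xi(|Y|+2R)^{N+2}$. For $B=B(N)$ large, this yields
\[
|\nabla^mW_j(X)|\le R^{N+2-m}\big(C\Theta+\tfrac12\Xi\big)+C\Theta R^N\sum_{l\le3R^2}l^{-m/2}.
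\]
Where $R\ge L/2$ we use \eqref{far} instead, with $\eps\le C\Theta R^N$. The case $m=0$ gives $\Xi\le C\Theta+\Xi/2$, so $\Xi\le C\Theta$. The other cases then give, for all $(X,j)$,
\begin{equation}\label{Wder}
|\nabla W_j|+|\nabla^2W_j|\le C\Theta R^{N+1},\qquad |\nabla^3W_j|\le C\Theta R^N .
\end{equation}

\emph{Step 3: closing the estimate.} By \eqref{Wder},
\[
[\psi_j'''](X_i)\le C\Theta R^N,\qquad [\psi_j''](X_i)\le|A|+C\Theta R^{N+1}.
\]
If $R<L/2$, then $j-1\ge-L^2$, $R(X,j-1)\le2R$ and $\mu R\le\sigma$. So \eqref{rec2} at time $j-1$ and \eqref{W} give
\[
|K_j|+\varrho_j\le C(\sigma\Theta+\mu|A|)R^N .
\]
If $R\ge L/2$, then $|K_j|+\varrho_j\le C\eps L^{-N}R^N$ by \eqref{far}. Thus $\Theta\le C(\sigma\Theta+\mu|A|+\eps L^{-N})$, and the first term on the right can be absorbed.
\end{proof}

Under (H$_\alpha$) we use this with
\begin{equation}\label{choice}
N=16/\alpha,\qquad L=\lfloor n^{\alpha/8}\rfloor,\qquad \eps=O(n^{-1/2}).
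\end{equation}
Then $\mu=O(n^{-\alpha/2})$, the conditions on $L$ and $\eps$ hold for large $n$, and $L^{-N}=O(n^{-2})$.

\subsection{Nonlinear Iteration}

\begin{lemma}\label{bounded}
Assume {\rm(H$_\alpha$)}, and fix $T$ large. If $E_1=\|\psi_1\|_\infty+\eps_1$ is small enough, then the recursion continues for all $n$, and $\|\psi_n\|_\infty+\sqrt n\,\eps_n\le C_TE_1$.
\end{lemma}

\begin{proof}
We choose in turn a small $\eta\le1/16$, a large $n_*$ and a large $K$. We then require $\Lambda:=KE_1\le\eps_*$, and may assume $\Lambda>0$. We prove by induction that
\begin{equation}\label{ind}
\|\psi_n\|_\infty\le\eta\Lambda(2-1/n),\qquad \eps_n\le\Lambda n^{-1/2}.
\end{equation}
For $n\le n_*$ this follows from \eqref{crude} if $K$ is large. Let $n>n_*$, and assume \eqref{ind} at all earlier times. Put $\eps=2\Lambda n^{-1/2}$, so that $\eps_j\le\eps$ for $n/4\le j<n$, and take $N,L$ as in \eqref{choice}. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $\Lambda$.

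\emph{Step 1: the phase.} Suppose that $\pm\psi_n(X_*)>\eta\Lambda(2-1/n)$. By concavity of $2-1/j$, Proposition \ref{touch} applies to $Z_j=\pm\psi_j$ and $\Pi_j=\eta\Lambda(2-1/n+(j-n)/n^2)$. It gives $\eta\Lambda n^{-2}\le C\Lambda n^{-5/2}$, which is false for large $n_*$.

\emph{Step 2: a two-point bound.} Let $\gamma=16\eta\Lambda/n$. Let $\phi(z)=\gamma(2\sqrt n\,z-z^2)$ for $0\le z\le\sqrt n$, and $\phi(z)=\gamma n$ for $z\ge\sqrt n$. We claim that for $j<n$
\begin{equation}\label{two}
|\psi_j(X_1)-\psi_j(X_2)|\le2L\eps+\gamma(n-j)+\phi(|X_1-X_2|).
\end{equation}
The left side is at most $\gamma n/4$, so \eqref{two} holds for $j\le n/2$. Suppose that it first fails at time $j$, at a point with $z=X_1-X_2>0$. The left side is at most $\min(\eps z,\gamma n/4)$, so $2L<z<\sqrt n/4$.

Within distance $L$ of this point, the right side of \eqref{two} is therefore a polynomial as in Proposition \ref{touch}, with
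\[
\tau=-\gamma,\qquad \tr A=-4\gamma,\qquad |A|=4\gamma,\qquad p_1=-p_2,\quad |p_1|\le2\gamma\sqrt n\le\eps .
\]
Since $\varsigma_1=-\varsigma_2$, we have $\mathbf H(p)=0$. The proposition gives $3\gamma\le C(\mu\gamma+\Lambda n^{-5/2})=o(1)\gamma$, a contradiction.

\emph{Step 3: the gradient.} Let $J=\lfloor n^{\alpha/2}\rfloor$. By \eqref{two} at time $n-J$, for $m=1,2,3$,
\[
\|\partial_X^mG^J\psi_{n-J}\|_\infty\le C\big((L\eps+\gamma J)J^{-1/2}+\gamma\sqrt n\big)\le(C\eta+o(1))\eps .
\]
By Lemma \ref{window}, both $\|\rho_n\|_\infty$ and the Duhamel terms in $\partial_X^m\psi_n$ are at most
\[
C\eps\sum_{i<J}(J-i)^{-1/2}\Big(\frac1{1+i}+\mu\Big)\le C\eps\big(J^{-1/2}\log J+\mu\sqrt J\big)=o(1)\eps .
\]
Thus $\eps_n\le(C\eta+o(1))\eps\le\eps/2$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $p_0\in(1,2)$ and $i_0\ge1$, and let $p_i=2^ip_0$. Choose $T$ so that Lemma \ref{energy} applies to $p_0,\dots,p_{i_0}$. Implicit constants may now depend on $T$. For each of these exponents,
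\[
\eps_n\lesssim\|k_n\|_{p_i}+\|s_n\|_{p_i}\lesssim Y_1^{1/p_i}\lesssim M .
\]
So for small $M$ the recursion continues for all $n$. We claim that
\begin{equation}\label{pi}
\|k_n\|_{p_i}+\|s_n\|_{p_i}\lesssim Mn^{-\gamma_i},\qquad \gamma_i=\tfrac12(1/p_0-1/p_i).
\end{equation}
We have just proved this for $i=0$. Let $p=p_i$ with $i\ge1$. Splitting the Fourier transform of $V(k_n)$ at $|\xi|=\xi_1\le1$ gives $\|k_n\|_p^p\lesssim\xi_1^{-2}\cD_n+\xi_1\|k_n\|_{p/2}^p$. By Lemma \ref{energy} and \eqref{pi} for $i-1$,
\[
Y_{n+1}\le(1-c_0'\xi_1^2)Y_n+C_T\xi_1^3M^pn^{-p\gamma_{i-1}}
\]
for some $c_0'>0$. For large $n$ take $c_0'\xi_1^2=(p\gamma_i+1)/n$. Since $p\gamma_i=p\gamma_{i-1}+\frac12$, induction on $n$ gives $Y_n\lesssim M^pn^{-p\gamma_i}$. This proves \eqref{pi}.

The bound \eqref{pi} for $i=i_0$ also controls $\eps_n$. With $p_0$ near $1$ and $i_0$ large, interpolation and \eqref{transfer} give the first estimate. By \eqref{rec1}, $\|\psi_{n+1}-\psi_n\|_{p_0}\lesssim M$. Hence
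\[
\|\psi_n\|_\infty\lesssim\|\psi_n\|_{p_0}^{1-1/p_0}\|k_n\|_{p_0}^{1/p_0}\lesssim Mn^{1-1/p_0},
\]
which gives the second.

(ii) This follows from Lemma \ref{bounded} and \eqref{transfer}.

(iii) Put $\eta=E^{2\beta-1}M^{1-\beta}$. Since $E^\beta\le\eta$, Lemma \ref{bounded} applies. Let $|v|_n=\|v\|_1+\sqrt n\|v\|_\infty$ and $f_n=|H(\psi_n')|+\rho_n\ge|F_n|$, and define
\[
B_J=\sum_{n\le J}\|f_n\|_1+\max_{n\le J}n|f_n|_n .
\]
We show by induction that $B_J\le KM$ for a large $K=K(T)\ge1$. This holds for $J=1$; assume it for $J$. For $n\le J+1$, split $\psi_n=\sum_{j<n}G^{n-j}F_j$ at $j=n/2$. By \eqref{heat},
\begin{equation}\label{gaussrates}
|[\partial_X^m\psi_n]|_n\le CKM\Big(n^{-m/2}+\frac1n\sum_{i\le n}i^{-m/2}\Big).
\end{equation}
For $m=0,1,2,3$ the last factor is of order $1$, $n^{-1/2}$, $n^{-1}\log2n$ and $n^{-1}$, respectively. Since $\sum i^{-3/2}<\infty$, we also have $\sum_{n\le J}\|[\psi_n''']\|_1\le CKM$. Insert these bounds and $\mu(\eps_n)\le C_TE^\alpha n^{-\alpha/2}$ in \eqref{rec2}. The contribution of $\rho$ to $B_{J+1}$ is then at most
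\[
C_TM+(C\sigma+C_TE^\alpha)KM .
\]

Next, Lemma \ref{bounded} and \eqref{gaussrates} give $n|H(\psi_n')|_n\le C_TKM\theta_n$, where
\[
\theta_n=\min\big(E^\beta n^{(1-\beta)/2},\,(KM)^\beta n^{1/2-\beta}\big)\le K\eta .
\]
If $\frac12<\beta<1$, then also $\sum_n\theta_n/n\le CK\eta$. So $H$ contributes at most $C_TK^2\eta M$ to $B_{J+1}$.

If $\beta=1$, so that $\eta=E$, we bound $\sum\|H(\psi_n')\|_1\le C_T\sum\|\psi_n'\|_2^2$ by an energy estimate. Since $(1+2\xi^2)e^{-2\xi^2}\le1$ and $\|\psi_n\|_\infty+\|F_n\|_\infty\le C_TE$,
\[
\|\psi_{n+1}\|_2^2+2\|\psi_{n+1}'\|_2^2\le\|\psi_n+F_n\|_2^2\le\|\psi_n\|_2^2+C_TE\|F_n\|_1 .
\]
Summing over $n\le J$ gives $\sum_{n\le J+1}\|\psi_n'\|_2^2\le C_TEKM$, and hence the same bound for the contribution of $H$.

In both cases
\[
B_{J+1}\le C_TM+(C\sigma+C_TE^\alpha+C_TK\eta)KM\le KM,
\]
if we fix first $T$ large, then $K$ large, and then $\eta$ small. Thus \eqref{gaussrates} and $|\rho_n|_n\le KM/n$ hold for all $n$. Interpolation and \eqref{transfer} complete the proof.
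\end{proof}

\section{Instability at the Threshold}\label{s:sharp}

We now show that Gaussian decay fails for $f\in C^{1,1/2}$, and that for such $f$ the decay exponents in parts (i) and (ii) of Theorem \ref{main} cannot be improved. We identify $\R^2$ with $\mathbb C$.

\begin{theorem}\label{sharp}
Let $D=I$ and $c=0$. There are $f_1,f_2\in C^{1,1/2}(\R^2;\R^2)$ for which $\bar u=4\pi e^{2\pi ix}$ is a stationary solution of \eqref{rd} satisfying {\rm(D1)--(D2)}, with the following properties. Let $\epsilon>0$ and $K\in\mathbb N$, and call $v_0\in C_c^\infty$ admissible if $\|v_0\|_{L^1\cap H^K}\le\epsilon$ and the solution with data $\bar u+v_0$ is global.

{\rm(a)} For $f_1$ there is an admissible $v_0$ such that
\[
\liminf_{t\to\infty}t^{-\frac2{3p}}\|u(t)-\bar u\|_p>0,\qquad1\le p\le\infty .
\]

{\rm(b)} For $f_2$ and any $\delta\in(0,\frac16]$, there are solutions $u_i$ with admissible data and times $t_i\to\infty$ such that, for $1\le p\le\infty$,
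\[
\inf_{\tilde\psi\in W^{1,1}_{\rm loc}}\Big(\|u_i(t_i)-\bar u(\cdot+\tilde\psi)\|_p+\|\tilde\psi_x\|_p\Big)\ge t_i^{-\frac12(1-1/p)-2\delta}.
\]
\end{theorem}

\subsection{The Systems}

Let $h\in C^{1,1/2}$ satisfy $h(0)=h'(0)=0$. Near $|u|=4\pi$ put
\[
f(u)=(20\pi^2-|u|^2)u+2\pi i\,h\Big(\frac{\sqrt{20\pi^2-|u|^2}}{2\pi}-1\Big)u,
\]
and extend $f$ by a cutoff. The waves of Lemma \ref{family} are $U(y;\kappa)=\sqrt{20\pi^2-4\pi^2(1+\kappa)^2}\,e^{2\pi iy}$, with $\Omega=h$ and $a=0$.

For $u=\bar u(1+z)$, the linearized equation is $z_t=z_{xx}+4\pi iz_x-32\pi^2\Re z$. At the Fourier frequency $\eta\in\xi+2\pi\Z$ its eigenvalues are
\[
-\eta^2-16\pi^2\pm\sqrt{(16\pi^2)^2+16\pi^2\eta^2}\ \le\ -\eta^2/2 .
\]
So (D1)--(D2) hold.

For $f_1$ we take $h(\kappa)=|\kappa|^{3/2}$. For $f_2$, let $\lambda_3=2$ and $\lambda_{i+1}=\lambda_i^{2i}$, and take $h(\kappa)=\zeta(|\kappa|)|\kappa|^{3/2}$. Here $\zeta$ is smooth on $(0,\infty)$, with values in $[0,1]$ and with $s|\zeta'(s)|+s^2|\zeta''(s)|$ bounded. It equals $1$ on each $[\lambda_i^{-i},\lambda_i^{-1}]$, and vanishes outside $\bigcup_i[\lambda_i^{-i}/2,2\lambda_i^{-1}]$.

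Fix $T$ as in Lemma \ref{bounded}, with $\alpha=\frac12$. We use a large integer parameter $\lambda$. For $f_1$ it is arbitrary, and we put $k_*=0$. For $f_2$ we take $\lambda=\lambda_i$ and put $k_*=\ell\lambda^{-i}$. In both cases, with $c_1=T\ell^{-3/2}$,
\begin{equation}\label{Hprop}
\begin{gathered}
H\ge0,\qquad H(k)=c_1|k|^{3/2}\quad\text{for } k_*\le|k|\le\ell/\lambda,\\
H(k)\le C_Tk_*^3\quad\text{for }|k|\le k_*/2 .
\end{gathered}
\end{equation}

\subsection{Barriers and Proof of Theorem \ref{sharp}}

All other parameters are fixed before $\lambda$. Implicit constants may depend on them, $\asymp$ denotes comparability, and $o(\cdot)$ refers to $\lambda\to\infty$, uniformly in time.

\medskip
\emph{Step 1: the data.} For small $a_0>0$, consider the even solution of
\begin{equation}\label{ode}
\Psi''+\tfrac z2\Psi'+(\tfrac12-\gamma)\Psi+c_1|\Psi'|^{3/2}=\gamma,\qquad\Psi(0)=a_0,\quad\Psi'(0)=0 .
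\end{equation}
For $\gamma=0$ this reads $\Psi'+z\Psi/2=-c_1\int_0^z|\Psi'|^{3/2}$. While $\Psi\ge0$ it decreases, and on $[0,z]$ we have $\max|\Psi'|\le za_0/2+c_1a_0\max|\Psi'|^{1/2}$; so it does not blow up. Moreover $(e^{z^2/4}\Psi)'$ is negative and decreasing for $z>0$. Hence $\Psi\le a_0e^{-z^2/4}$, and $\Psi(z_1)<0$ for some $z_1>0$. By continuous dependence we can fix $\gamma>0$ so small that $\Psi(\pm z_1)<0$ and $\Psi<2a_0e^{-z^2/4}$ on $[-z_1,z_1]$.

Take $\phi_0\in C_c^\infty$ with $0\le\phi_0\le2a_0e^{-z^2/4}$, and with equality on the right for $|z|\le z_1$. We label the initial time by $n_0=\lambda^2$, so that the index $n$ corresponds to the time $(n-n_0)T$ in \eqref{rd}. Set
\[
\psi_{n_0}(X)=\lambda^{-1}\phi_0(X/\lambda),\qquad \bar u+v_0=\bar u\big(x+\psi_{n_0}(x/\ell)\big).
\]
Then $\|v_0\|_1\le C_Ta_0$, $\|v_0\|_{H^K}=o(1)$ and $\eps_{n_0}=O(\lambda^{-2})$. By Lemma \ref{bounded}, $v_0$ is admissible for small $a_0$ and large $\lambda$, and
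\begin{equation}\label{apriori}
\|\psi_n\|_\infty\le S:=C/\lambda,\qquad \eps_n\lesssim\lambda^{-1}(n-n_0+1)^{-1/2}\le n^{-1/2}.
\end{equation}
Lemma \ref{window}, with $\eps\asymp1/\lambda$, gives $\|F_n\|_\infty\lesssim\lambda^{-3/2}$. Hence
\begin{equation}\label{layer}
\|\psi_n-\psi_{n_0}\|_\infty\lesssim\lambda^{-5/4}\qquad\text{for } n_0\le n\le n_0+2\lambda^{1/4}.
\end{equation}

\emph{Step 2: comparison.} In the barriers below, $t$ is a continuous version of the index $n$. Write $\cN\phi=\phi_t-\phi_{XX}-H(\phi_X)$, and let $L=\lfloor n^{1/16}\rfloor$. Consider a cylinder $|X-X_*|\le L$, $n-L^2\le t\le n$, with $n-L^2\ge n_0$, on which $|\phi_X|+|\phi_{XX}|+|\phi_t|\lesssim n^{-1/2}$. Suppose that $\phi\le\psi$ there at integer times before $n$, and that $\phi(X_*,n)\ge\psi_n(X_*)$.

By Taylor's formula, Proposition \ref{touch} applies to $Z=-\psi$, with $p=-\phi_X(X_*,n)$, $A=-\inf\phi_{XX}$ and $\tau=-\sup\phi_t$. With oscillations taken over the cylinder, it gives
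\begin{equation}\label{barrier}
\cN\phi(X_*,n)\ge-C\big(\osc\phi_t+\osc\phi_{XX}+n^{-1/4}\sup|\phi_{XX}|+n^{-5/2}\big).
\end{equation}
The symmetric statement holds for upper barriers. Each comparison below is checked directly on an initial time layer, and a first violation at a later time is excluded by \eqref{barrier}.

As a first case let $\omega(t)=\lambda^{-9/8}+1/n_0-1/t=o(1/\lambda)$. Then $\cN(-\omega)=-t^{-2}$, while the right side of \eqref{barrier} is $o(n^{-2})$. With \eqref{layer}, this gives
\begin{equation}\label{floor}
\psi_n\ge-\omega(n)\qquad\text{for all } n\ge n_0 .
\end{equation}

\emph{Step 3: growth of the mass.} Fix a large integer $\Lambda$ and put $n_1=\Lambda n_0$. On $n_0\le t\le2n_1$, $|X|\le z_1\sqrt t$, let
\[
\phi=t^{-1/2}(t/n_0)^\gamma\,\Psi(X/\sqrt t).
\]
By \eqref{ode} and \eqref{Hprop}, $\cN\phi\le-\gamma t^{-3/2}+c_1k_*^{3/2}\le-\frac\gamma2t^{-3/2}$. The right side of \eqref{barrier} is $o(n^{-3/2})$, since $\Psi\in C^2$ and $L=o(\sqrt n)$. On the layer \eqref{layer} we have $\phi\le\psi$, because $\Psi<\phi_0$. At a first violation, \eqref{floor} keeps $X/\sqrt n$ away from $\pm z_1$, so the cylinder lies in the domain of $\phi$. Therefore $\phi\le\psi$ throughout.

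It follows that, for some $c_2>0$ independent of $\Lambda$,
\begin{equation}\label{bump}
\psi_n\ge A:=c_2\Lambda^\gamma n_1^{-1/2}\quad\text{for }|X|\le4R_1,\ n_1\le n\le2n_1,
\end{equation}
where $R_1:=c_2\sqrt{n_1}$. Fix $\delta\in(0,\frac16]$. As $AR_1=c_2^2\Lambda^\gamma$, we can choose $\Lambda$ so that $(AR_1)^{1/2}\ge6/(c_1\delta)$.

\medskip
\emph{Step 4: a spreading plateau.} For $t\ge n_1$ let
\[
R(t)=R_1\Big(1+\frac{6(t-n_1)}{\delta R_1^2}\Big)^{1/2+\delta}\asymp\lambda\,(t/\lambda^2)^{1/2+\delta}.
\]
Then $3\int_{n_1}^\infty R^{-2}dt=\frac14$, and $R'\le c_1(A/R)^{1/2}$ by the choice of $\Lambda$. As long as $k_*R(t)\le A$, put
\[
\phi=A-3A\int_{n_1}^tR^{-2}\,ds-\frac{k_*^2R^2}{4A}-\frac{AX^2}{R^2},\qquad|X|\le2R(t).
\]
A direct computation gives
\[
\cN\phi=-\frac A{R^2}+\frac{RR'}{2A}(\phi_X^2-k_*^2)-H(\phi_X)\le-\frac A{R^2}.
\]
The inequality is clear if $|\phi_X|\le k_*$. Otherwise it follows from \eqref{Hprop}, because $|\phi_X|\le4A/R$ implies $\frac{RR'}{2A}\phi_X^2\le c_1|\phi_X|^{3/2}$.

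Since $A\asymp1/\lambda$ and $\sqrt t\lesssim R\lesssim\lambda^{-1/3}t^{2/3}$, we have $A/R^2\gtrsim t^{-3/2}$ and $LR/t=o(1)$. Also
\[
|\phi_{tX}|\lesssim\frac A{tR},\qquad|\phi_{tt}|+|\phi_{XXt}|\lesssim\frac A{t^2},\qquad\phi_{XXX}=0 .
\]
So the right side of \eqref{barrier} is $o(A/R^2)$. For $n_1\le n\le n_1+\lambda$ we have $R\le2R_1$, and hence $\phi\le A\le\psi$ by \eqref{bump}. At a later first violation, \eqref{floor} forces $|X|\le(1+o(1))R$, so the cylinder lies in the domain. Thus $\phi\le\psi$. In particular, for $n\ge n_1$,
\begin{equation}\label{plateau}
\psi_n\ge A/4\quad\text{on }|X|\le R(n)/2,\qquad\text{as long as } k_*R(n)\le A .
\end{equation}

For $f_1$ we have $k_*=0$, and we take $\delta=\frac16$, so that $R$ grows like $t^{2/3}$. Note that $|\bar u(x+s)-\bar u(x)|\asymp\operatorname{dist}(s,\Z)$. So \eqref{plateau}, \eqref{apriori} and \eqref{transfer} show that, for large $t$, $|u-\bar u|\gtrsim A$ on an interval of length proportional to $t^{2/3}$. This proves (a).

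\medskip
\emph{Step 5: the edge of the plateau.} For $f_2$, let $n_2$ be the last integer with $k_*R(n_2)\le A$. Then $R_2:=R(n_2)\asymp A/k_*\asymp\lambda^{i-1}$, and so
\begin{equation}\label{n2}
n_2\gtrsim\lambda^i,\qquad n_2=o(R_2^2),\qquad R_2\lesssim n_2^{1/2+\delta}.
\end{equation}
Let $B=8S/k_*\asymp R_2$. On $|X-2B|\le B$, $n_0\le t\le n_2$, we use the upper barrier
\[
\phi=\omega(t)+\frac{2S}{B^2}\big((X-2B)^2+3(t-n_0)\big).
\]
Here $|\phi_X|\le k_*/2\lesssim n_2^{-1/2}$. By \eqref{Hprop},
\[
\cN\phi\ge t^{-2}+2S/B^2-C_Tk_*^3\ge t^{-2}+S/B^2,
\]
which dominates the errors in \eqref{barrier}. The initial layer is covered by \eqref{layer}, because $\psi_{n_0}$ vanishes on this interval. A violation can occur only where $|X-2B|\le B/\sqrt2$, because $\psi\le S$. Hence $\psi\le\phi$, and by \eqref{n2}, $\psi_{n_2}\le o(A)$ within bounded distance of $X=2B$.

Put $t_i=(n_2-n_0)T$. By \eqref{transfer} and \eqref{apriori}, $u(t_i)=\bar u(\cdot+\psi(t_i))+o(A)$ uniformly in $x$. Let $\tilde\psi$ be arbitrary, and let $c_3>0$ be a small constant.

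Suppose that $\|u(t_i)-\bar u(\cdot+\tilde\psi)\|_p\le c_3A$. Then there are points $x'$ and $x''$, within distance $1$ of $0$ and of $2B\ell$ respectively, at which $\tilde\psi-\psi(t_i)$ is within $A/20$ of an integer. By \eqref{plateau} and the upper bound just proved, $\psi(x',t_i)-\psi(x'',t_i)\in[A/5,2S]$. So $|\tilde\psi(x')-\tilde\psi(x'')|\ge A/10$, and H\"older's inequality gives $\|\tilde\psi_x\|_p\gtrsim AR_2^{-(1-1/p)}$.

Whether or not the supposition holds, the expression in (b) is therefore $\gtrsim AR_2^{-(1-1/p)}$. By \eqref{n2}, $A\gtrsim t_i^{-1/i}$ and $R_2\lesssim t_i^{1/2+\delta}$. This proves (b) for large $i$.\qed

\begin{thebibliography}{SSSU}

\bibitem[AR]{AR} J. Alexopoulos and B. de Rijk, \emph{Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations}, arXiv:2508.08637.

\bibitem[BKL]{BKL} S. Benachour, G. Karch and Ph. Lauren\c cot, \emph{Asymptotic profiles of solutions to viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 83 (2004).

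\bibitem[dR]{dR} B. de Rijk, \emph{Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations}, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2205.04272.

\bibitem[DE]{DE} L. Diening and F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008).

\bibitem[DSSS]{DSSS} A. Doelman, B. Sandstede, A. Scheel and G. Schneider, \emph{The dynamics of modulated wave trains}, Mem. Amer. Math. Soc. 199 (2009).

\bibitem[EZ]{EZ} M. Escobedo and E. Zuazua, \emph{Large time behavior for convection-diffusion equations in $\R^N$}, J. Funct. Anal. 100 (1991).

\bibitem[Gi]{Gi} B. H. Gilding, \emph{The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$, large-time behaviour}, J. Math. Pures Appl. 84 (2005).

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

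\bibitem[IS]{IS} S. Iyer and B. Sandstede, \emph{Mixing in reaction-diffusion systems: large phase offsets}, Arch. Ration. Mech. Anal. 233 (2019); arXiv:1610.06527.

\bibitem[JNRZ]{JNRZ} M. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, \emph{Nonlocalized modulation of periodic reaction diffusion waves: nonlinear stability}, Arch. Ration. Mech. Anal. 207 (2013); arXiv:1105.5040.

\bibitem[JZ]{JZ} M. Johnson and K. Zumbrun, \emph{Nonlinear stability of spatially-periodic traveling-wave solutions of systems of reaction diffusion equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 471--483; arXiv:1004.0909.

\bibitem[J]{J} S. Jung, \emph{Pointwise asymptotic behavior of modulated periodic reaction-diffusion waves}, J. Differential Equations 253 (2012).

\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[LS]{LS} Ph. Lauren\c cot and Ph. Souplet, \emph{On the growth of mass for a viscous Hamilton--Jacobi equation}, J. Anal. Math. 89 (2003).

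\bibitem[SSSU]{SSSU} B. Sandstede, A. Scheel, G. Schneider and H. Uecker, \emph{Diffusive mixing of periodic wave trains in reaction-diffusion systems}, J. Differential Equations 252 (2012); arXiv:1106.4342.

\bibitem[S1]{S1} G. Schneider, \emph{Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation}, Comm. Math. Phys. 178 (1996).

\bibitem[S2]{S2} G. Schneider, \emph{Nonlinear diffusive stability of spatially periodic solutions: abstract theorem and higher space dimensions}, Tohoku Math. Publ. 8 (1998).

\bibitem[Sc]{Sc} M. E. Schonbek, \emph{Uniform decay rates for parabolic conservation laws}, Nonlinear Anal. 10 (1986).

\end{thebibliography}

\end{document}
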